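\documentclass[oneside]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\HF}{H_\mathcal{F}}
\newcommand{\DF}{D_\mathcal{F}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\bW}{\mathbb W}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of the orientation dichotomy for forbidden tournaments]{A short proof of the dichotomy for graph orientation problems with forbidden tournaments}
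\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a finite set $\cF$ of finite tournaments, and consider the task of orienting a graph so that no member of $\cF$ appears and given constraints on cliques are met. Feller and Pinsker, extending a theorem of Bodirsky and Guzm\'an-Pro, showed that each such problem is in P or NP-complete, and that the polymorphisms of its template decide which. We give a short proof of their theorem by adapting the cut-homotopies of Barsukov, Feller, Hadek, and Perinti to orientations. The Ne\v{s}et\v{r}il--R\"odl theorem reduces the hard case to the inspection of one binary Boolean operation. No model-complete cores, smooth approximations, classifications of reducts, or earlier infinite-domain dichotomies are used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Graph orientation problems}
Let $\cF$ be a finite set of finite tournaments, each with at least two vertices. An oriented graph is \emph{$\cF$-free} if no member of $\cF$ embeds into it, and the \emph{$\cF$-free orientation problem} asks whether a finite graph has an $\cF$-free orientation. Bodirsky and Guzm\'an-Pro~\cite{BG} proved that this problem is always in P or NP-complete. Feller and Pinsker~\cite{FP} extended the dichotomy to inputs in which some cliques carry a list of permitted orientations, and described its border algebraically. The purpose of this article is a simpler proof of the extended result.

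\subsection{Constraint Satisfaction Problems (CSPs)}
Given a structure $\bA$ in a finite relational signature, $\CSP(\bA)$ asks whether a finite input structure has a homomorphism to $\bA$. Let $\DF=(V;\to)$ be the countable homogeneous oriented graph whose finite induced subgraphs are, up to isomorphism, the finite $\cF$-free ones, and let $\HF=(V;E)$ be its underlying graph. Then $\CSP(\HF)$ is the $\cF$-free orientation problem. Constraints on cliques are modelled by further relations on $V$ whose tuples \emph{induce tournaments}, meaning that the entries in any two different positions are adjacent.

\subsection{The results}
We prove the following statement, which is Theorem~2 of~\cite{FP}. Theorem~1 of that article is the case $m=0$.

\begin{theorem}\label{thm:main}
Let $\bA=(\HF,R_1,\dots,R_m)$, where each $R_i$ is first-order definable in $\DF$ and all its tuples induce tournaments. Then exactly one of the following is true.
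\begin{enumerate}
\item There is a uniformly continuous minion homomorphism from $\Pol(\bA)$ to the clone $\sP$ of projections.
\item Some ternary operation in $\Pol(\bA)$ is pseudo-cyclic modulo $\End(\bA)$.
\end{enumerate}
The problem $\CSP(\bA)$ is NP-complete in the first case and in P in the second.
\end{theorem}

In the first case the proof yields a uniformly continuous \emph{clone} homomorphism, which is obtained in~\cite{FP} for the structures called novel there.

\subsection{Related work}
The proof in~\cite{BG} passes through the orientation completion problem and uses the classification of the reducts of $\DF$ by Agarwal and Kompatscher~\cite{AK}. The proof in~\cite{FP} determines the model-complete core of $\bA$ and settles several cases by the dichotomies for reducts of homogeneous graphs and of the universal tournament. For the remaining cases it combines~\cite{AK} with the smooth approximations of Mottet and Pinsker~\cite{MP}. Bitter and Mottet~\cite{BM} independently obtained a similar theorem, also by smooth approximations.

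The work closest in method to ours is the dichotomy of Barsukov, Feller, Hadek, and Perinti~\cite{BFHP} for colourings of undirected edges with forbidden coloured cliques. They introduce cut-homotopies between polymorphisms of a finite structure. Using Ramsey theory, they build gadgets whose colourings determine such a polymorphism, uniquely up to cut-homotopy. Definition~\ref{def:cut} is an ordered version of their notion, and Lemmas~\ref{lem:follow} and~\ref{lem:far} correspond to their existence and uniqueness steps. What we add is mainly in Lemma~\ref{lem:post}, which removes the dependence on the vertex order that Ramsey arguments create for orientations, and in Lemma~\ref{lem:cut}, which analyses the cut-homotopies by hand. Moreover, Lemma~\ref{lem:four} lets us define the clone homomorphism directly, without assembling a gadget reduction.

Some further ideas are borrowed. The encoding of orientations by Boolean variables is that of~\cite{BG}, and the construction of polymorphisms by embedding an oriented power of $\HF$ into $\DF$ is used in~\cite{FP}. Lemma~\ref{lem:ramsey} is a finite form of the canonisation method of~\cite{BPT}, and uniqueness of canonisation as a route to hardness appears in~\cite{BB,MP}. Our distance between homomorphisms is the one underlying the $\times$-homotopy of graph maps~\cite{Doc}. That the two cases of Theorem~\ref{thm:main} exclude each other also follows from~\cite{BKOPP}; we prove it directly.

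\subsection{Outline of the article and the proof}
Section~\ref{sect:prelims} states the external results that we use. Section~\ref{sect:admissible} introduces the Boolean operations which combine valid orientations edge by edge. If a constant, the majority, or the minority is among them, then the second case of Theorem~\ref{thm:main} holds. Otherwise they are all projections up to sign. In that situation, Section~\ref{sect:prep} shows that no rule can glue two arbitrary valid orientations together along a cut. In Section~\ref{sect:apply} we deduce that every polymorphism follows exactly one of its coordinates, and sending it to this coordinate gives the clone homomorphism. Section~\ref{sect:criterion} records the resulting finite test for tractability.

\section{Preliminary facts}\label{sect:prelims}

We fix $\bA$ as in Theorem~\ref{thm:main}. All structures are finite or countable.

\subsection{Model-theoretic notions}
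Every countable $\cF$-free oriented graph embeds into $\DF$, and every isomorphism between finite induced subgraphs of $\DF$ extends to an automorphism~\cite{Hodges}. By the second property, membership of a tuple in $R_i$ depends only on the tournament that it induces on its positions. We call the tournaments arising from tuples of $R_i$ \emph{allowed by $R_i$}.

The \emph{free amalgam} of two structures over a common induced substructure is their union, with no further identifications and no further tuples. A clique in a free amalgam lies in one of the two parts, so free amalgams preserve $\cF$-freeness. We need the following theorem; for this formulation see~\cite[Theorem~1.2]{EHN}.

\begin{theorem}[Ne\v{s}et\v{r}il and R\"odl~\cite{NR}]\label{thm:NR}
Let $\mathcal K$ be a class of finite relational structures closed under isomorphisms, induced substructures, and free amalgams, and let $\mathcal K^<$ consist of its members equipped with arbitrary linear orders. For all $P,Q\in\mathcal K^<$ and every finite set $C$ there is $S\in\mathcal K^<$ such that every $C$-colouring of the copies of $P$ in $S$ is constant inside some copy of $Q$.
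\end{theorem}

\subsection{Universal-algebraic notions}
A \emph{clone} is a set of finitary operations on a set which contains the projections and is closed under composition. The homomorphisms $\bA^n\to\bA$, for $n\geq1$, form the \emph{polymorphism clone} $\Pol(\bA)$, with unary part $\End(\bA)$. The projections on a two-element set form the clone $\sP$. A ternary $f$ is \emph{pseudo-cyclic modulo $\End(\bA)$} if there are $u,v\in\End(\bA)$ with $u(f(x,y,z))=v(f(y,z,x))$ for all $x,y,z\in V$.

An arity-preserving map $\xi\colon\Pol(\bA)\to\sP$ is a \emph{minion homomorphism} if it commutes with permuting variables, identifying variables, and adding dummy variables. It is a \emph{clone homomorphism} if it preserves projections and composition, which is a stronger condition. It is \emph{uniformly continuous} if there is a finite $F\subseteq V$ such that, for all $n$, any two $n$-ary polymorphisms agreeing on $F^n$ have the same image. For an $\omega$-categorical structure, such as $\bA$, a uniformly continuous minion homomorphism to $\sP$ implies that the CSP is NP-hard~\cite{BOP}.

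Our Boolean domain is $\{\pm1\}$. The \emph{majority} is the sign of $x+y+z$, the \emph{minority} is the product $xyz$, and a \emph{signed projection} is an operation $(x_1,\dots,x_n)\mapsto\varepsilon x_i$ with $\varepsilon\in\{\pm1\}$.

\begin{theorem}[Post~\cite{Post}, Schaefer~\cite{Schaefer}]\label{thm:boolean}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item A Boolean clone consists of signed projections, or contains a constant, $\min$, $\max$, the majority, or the minority.
\item A Boolean clone containing the majority contains the sign of $x_1+\dots+x_n$ for all odd $n$.
\item If a finite set of Boolean relations is preserved by a constant, the majority, or the minority, then its CSP is in P.
\end{enumerate}
\end{theorem}

\subsection{Instances and solutions}
An \emph{instance} is a structure $\bX$ in the signature of $\bA$ such that $(X;E^\bX)$ is a loopless undirected graph in which every tuple of every $R_i^\bX$ has pairwise adjacent entries. An \emph{orientation} of $\bX$ is a map $s\colon E^\bX\to\{\pm1\}$ with $s(v,u)=-s(u,v)$. We write $(X,s)$ for the oriented graph with an arc $u\to v$ whenever $s(u,v)=1$. The orientation is a \emph{solution} if $(X,s)$ is $\cF$-free and, for each $i$, every tuple of $R_i^\bX$ induces a tournament allowed by $R_i$.

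The structure $\bA$ and its powers are instances, and the arcs of $\DF$ give a solution $d$ of $\bA$. Let $k\geq2$ bound the arities of the $R_i$ and the sizes of the members of $\cF$. The following facts are immediate, since homomorphisms between loopless graphs are injective on cliques.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S:local} An orientation is a solution if and only if it restricts to a solution of every induced substructure with at most $k$ elements.
\item\label{S:pull} If $h\colon\bX\to\bY$ is a homomorphism of instances and $s$ is a solution of $\bY$, then the map $s\circ h\colon(u,v)\mapsto s(h(u),h(v))$ is a solution of $\bX$. For $\bY=\bA$ we call $d\circ h$ the \emph{orientation of $h$}.
\item\label{S:real} If $s$ is a solution of $\bX$, then $(X,s)$ embeds into $\DF$, and every arc-preserving map $(X,s)\to\DF$ is a homomorphism $\bX\to\bA$ with orientation $s$.
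\end{enumerate}

\subsection{Canonicity}
An \emph{ordered instance} is an instance with a linear order $<$ on its domain. An edge $(u,v)$ is \emph{increasing} if $u<v$. A disjoint union of ordered instances is ordered by listing the parts one after another.

\begin{lemma}\label{lem:ramsey}
Let $\bX$ be a finite ordered instance with solutions $s_1,\dots,s_n$, and let $C$ be a finite set. There is a finite instance $\bY$ with solutions $t_1,\dots,t_n$ with the following property. For every $\chi\colon E^\bY\to C$ there are an injective homomorphism $e\colon\bX\to\bY$ and a map $\varphi\colon\{\pm1\}^n\to C$ such that $t_j\circ e=s_j$ for all $j$, and
\[
\chi(e(u),e(v))=\varphi(s_1(u,v),\dots,s_n(u,v))
\]
for all increasing edges $(u,v)$ of $\bX$.
\end{lemma}
\begin{proof}
Theorem~\ref{thm:NR} applies to the class of finite graphs equipped with $n$ orientations, all $\cF$-free. The isomorphism type of an ordered edge in this class is given by a vector in $\{\pm1\}^n$. Start with $(X;E^\bX,s_1,\dots,s_n,<)$ and apply the theorem successively, once for each type. We get an ordered graph with orientations $t_1,\dots,t_n$ in which every $\chi$ admits a copy of the starting structure where the colour of an increasing edge depends only on its type. Let $R_i^\bY$ consist of all tuples on which each $t_j$ induces a tournament allowed by $R_i$. Then the $t_j$ are solutions, and the isomorphism onto the copy is a homomorphism $\bX\to\bY$.
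\end{proof}

\section{Admissible operations}\label{sect:admissible}

An orientation of an ordered instance amounts to an arbitrary assignment of signs to its increasing edges. For a Boolean operation $\varphi$ and orientations $s_1,\dots,s_n$, let $\varphi(s_1,\dots,s_n)$ be the orientation obtained by applying $\varphi$ on each increasing edge. If $\varphi(-x)=-\varphi(x)$ for all $x\in\{\pm1\}^n$, then the result does not depend on the order. This holds for the majority, the minority, and the signed projections.

\begin{definition}
A Boolean operation $\varphi$ of arity $n\geq1$ is \emph{admissible} if $\varphi(s_1,\dots,s_n)$ is a solution whenever $s_1,\dots,s_n$ are solutions of a finite ordered instance. An ordered instance with solutions violating this is a \emph{counterexample} to $\varphi$. We call $\bA$ \emph{easy} if a constant, the majority, or the minority is admissible.
\end{definition}

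The admissible operations are those preserving a certain family of Boolean relations, so they form a clone. By~\ref{S:local}, they also preserve the solutions of infinite ordered instances.

\begin{lemma}\label{lem:post}
If $\bA$ is not easy, then every admissible operation is a signed projection.
\end{lemma}
\begin{proof}
The orientation $\min(s,t)$ for one order equals $\max(s,t)$ for the reverse order. Hence if one of $\min$ and $\max$ is admissible, then both are, and so is the majority $\max(\min(x,y),\min(y,z),\min(x,z))$. Now apply Theorem~\ref{thm:boolean}(a).
\end{proof}

\begin{proposition}\label{prop:easy}
If $\bA$ is easy, then $\CSP(\bA)$ is in P, item~(2) of Theorem~\ref{thm:main} holds, and item~(1) fails.
\end{proposition}
\begin{proof}
According to the reason why $\bA$ is easy, let $\varphi_n$, for odd $n$, be the $n$-ary constant operation with the admissible value, the sign of $x_1+\dots+x_n$, or the product $x_1\cdots x_n$. Each $\varphi_n$ is symmetric and admissible; for the majority we use Theorem~\ref{thm:boolean}(b). Given a linear order on $V^n$, let $\sigma_n$ be the solution of $\bA^n$ obtained by applying $\varphi_n$ to the orientations of the $n$ projections $\bA^n\to\bA$. By~\ref{S:real}, embeddings $(V^n,\sigma_n)\to\DF$ exist and are polymorphisms.

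\emph{The algorithm.} Given an input, make its edge relation symmetric and join the entries in any two different positions of each constraint tuple. This does not change the homomorphisms to $\bA$. Reject if there is a loop. Otherwise we have an instance, and by~\ref{S:pull} and~\ref{S:real} we must decide whether it has a solution. Order it and take a Boolean variable for each increasing edge. By~\ref{S:local}, the solutions are described by polynomially many constraints, each given by the solution set of an ordered instance with at most $k$ elements. These finitely many relations are preserved by $\varphi_3$, so Theorem~\ref{thm:boolean}(c) applies.

\emph{Item (2) holds.} Order $V^3$, let $f\colon(V^3,\sigma_3)\to\DF$ be an embedding, and put $f'(x,y,z):=f(y,z,x)$. Both $f$ and $f'$ embed the graph of $\bA^3$ into $\HF$ as an induced subgraph. There are solutions $r,r'$ of $\bA$ with $r\circ f=r'\circ f'$. Indeed, for the majority and the minority, $\sigma_3$ is invariant under permuting coordinates and we take $r=r'=d$. For a constant, orienting the edges along any linear order on $V$ gives a solution, and we use two orders for which $f$ and $f'$, respectively, are increasing.

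Form the free amalgam of $(V,r)$ and $(V,r')$ which identifies $f(a)$ in the first with $f'(a)$ in the second, for all $a\in V^3$, and embed it into $\DF$. By~\ref{S:real}, the restrictions $u,v$ of this embedding to the two parts are endomorphisms of $\bA$. They satisfy $u\circ f=v\circ f'$.

\emph{Item (1) fails.} Suppose that $\xi\colon\Pol(\bA)\to\sP$ is a minion homomorphism whose uniform continuity is witnessed by $F$. Order $V^7$ and take an embedding $g\colon(V^7,\sigma_7)\to\DF$. Permuting the arguments of $g$ only changes the order used on $V^7$, so we may assume that $\xi(g)$ is the seventh projection.

Let $M\subseteq F^5$ consist of the tuples in which some entry occurs at least four times. For $a\in M$ with this entry $x$, put $\hat a:=(a,x,x)\in F^7$. Order $V^5$ so that $a\mapsto\hat a$ is increasing on $M$. If $a,b\in M$ have repeated entries $x,y$, then $(a_j,b_j)=(x,y)$ for at least three of the five positions $j$. Two further copies of this pair therefore change neither adjacency, nor the majority of the signs $d(a_j,b_j)$, nor their product. Thus $a\mapsto\hat a$ embeds $(M,\sigma_5)$ into $(V^7,\sigma_7)$. By homogeneity there is an embedding $f\colon(V^5,\sigma_5)\to\DF$ with $f(a)=g(\hat a)$ for all $a\in M$.

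Let $\xi(f)$ be the $j$th projection, where $j\leq5$. In both $f$ and $g$, substitute the variable $y$ in position $j$ and the variable $x$ elsewhere. The two resulting binary operations agree on $F^2$, yet $\xi$ sends the first to $y$ and the second to $x$, a contradiction.
\end{proof}

\section{Preparation to apply cut-homotopies}\label{sect:prep}

Let $\bY$ be a finite instance. A \emph{mixture} of two maps $a,b\colon Y\to V$ is a map which agrees with $a$ on some subset of $Y$ and with $b$ on its complement. Two homomorphisms $a,b\colon\bY\to\bA$ are \emph{close} if all their mixtures are homomorphisms. Closeness is reflexive and symmetric. We write $\dist(a,b)\leq\ell$ if there is a sequence $a=c_0,\dots,c_\ell=b$ of homomorphisms in which consecutive terms are close.

If $f$ is a polymorphism, then every mixture of $f(a_1,\dots,a_n)$ and $f(b_1,\dots,b_n)$ arises by applying $f$ to mixtures of $a_j$ and $b_j$. Hence
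\begin{equation}\label{eq:lip}
\dist(a_j,b_j)\leq\ell\ \text{ for all } j\quad\Longrightarrow\quad\dist\big(f(a_1,\dots,a_n),f(b_1,\dots,b_n)\big)\leq\ell.
\end{equation}

\begin{lemma}\label{lem:four}
If homomorphisms $a,b\colon\bY\to\bA$ have the same orientation $s$, then $\dist(a,b)\leq4$.
\end{lemma}
\begin{proof}
Let $Q$ be the subgraph of $\DF$ induced on $a(Y)\cup b(Y)$. Add three new disjoint copies $Y_1,Y_2,Y_3$ of the set $Y$, with bijections $c_p\colon Y\to Y_p$, and put $c_0:=a$ and $c_4:=b$. Add the arc $c_p(u)\to c_q(v)$ whenever $s(u,v)=1$ and $|p-q|\leq1$. This adds no new arc inside $Q$.

There are no arcs between $Q$ and $Y_2$, and none between $Y_1$ and $Y_3$. So every set of pairwise adjacent vertices lies in one of
\[
Q\cup Y_1,\qquad Y_1\cup Y_2\cup Y_3,\qquad Y_3\cup Q.
\]
Each of these sets has an arc-preserving map to $\DF$: fix $Q$ pointwise, and send a new vertex $c_p(u)$ to $a(u)$ in the first two cases and to $b(u)$ in the third. Hence we have built an $\cF$-free oriented graph. By homogeneity it embeds into $\DF$ by a map fixing $Q$ pointwise, so we may regard all $c_p$ as maps to $V$. Every mixture of $c_p$ and $c_{p+1}$ preserves the arcs of $(Y,s)$, and is a homomorphism by~\ref{S:real}.
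\end{proof}

Mixtures have the following Boolean counterpart, adapted from~\cite{BFHP}.

\begin{definition}\label{def:cut}
Let $(\alpha,\beta,\gamma)$ be a triple of binary Boolean operations. Given solutions $s,t$ of a finite ordered instance and an initial segment $U$ of its order, define an orientation $[s,t]_U$ on increasing edges by
\[
[s,t]_U(u,v):=
\begin{cases}
\alpha(s(u,v),t(u,v))&\text{if } u,v\in U,\\
\beta(s(u,v),t(u,v))&\text{if } u,v\notin U,\\
\gamma(s(u,v),t(u,v))&\text{if } u\in U,\ v\notin U.
\end{cases}
\]
The triple is a \emph{cut-homotopy} if $[s,t]_U$ is always a solution. Otherwise, an ordered instance with $s,t,U$ for which this fails is a \emph{counterexample} to the triple.
\end{definition}

\begin{lemma}\label{lem:cut}
If $\bA$ is not easy and $(\alpha,\beta,\gamma)$ is a cut-homotopy, then $\alpha=\pm\beta$.
\end{lemma}
\begin{proof}
Taking $U$ to be the whole domain or empty shows that $\alpha$ and $\beta$ are admissible. By Lemma~\ref{lem:post} they are signed projections. Suppose that they depend on different arguments. We may swap the arguments in all three operations. If $\alpha$ or $\beta$ has a negative sign, then $x\mapsto-x$ is admissible, and we may also negate an argument in all three operations. So we can assume that $\alpha(x,y)=x$ and $\beta(x,y)=y$.

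Now $[s,t]_U$ equals $s$ inside $U$, equals $t$ outside $U$, and is given by $\gamma$ on the edges $(u,v)$ that \emph{leave} $U$, that is, with $u\in U$ and $v\notin U$. This description does not involve the order, and every set is an initial segment of some order. Hence $[s,t]_U$ is a solution for every subset $U$.

Suppose that $\gamma(x,x)$ is a constant $c$. Given a solution $s$ of a finite ordered instance, replace $s$ by $[s,s]_U$ for each initial segment $U$ in turn. Every increasing edge leaves some initial segment, so it receives the value $c$ and then keeps it. Thus the constant $c$ is admissible, a contradiction.

If $\gamma(x,x)=-x$, then $r\mapsto[r,r]_U$ preserves solutions and reverses exactly the edges between $U$ and its complement. Applying this to $r=[s,t]_U$ shows that we may replace $\gamma$ by $-\gamma$. So we can assume that $\gamma(x,x)=x$, which leaves two cases.

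\emph{Case 1: $\gamma$ is $\min$ or $\max$.} Given solutions $s,t$ of a finite ordered instance, replace the pair $(s,t)$ by $([s,t]_U,[t,s]_U)$ for each initial segment $U$ in turn. On an increasing edge which leaves $U$, both values are replaced by their image under $\gamma$. On any other increasing edge they are kept or swapped. At the end, both solutions equal $\gamma(s,t)$ for the original $s,t$. Thus $\gamma$ is admissible.

\emph{Case 2: $\gamma$ is a projection.} Let $s,t$ be solutions of a finite instance $\bX$, and let $(u,v)$ be an edge. Consider $[s,t]_{X\setminus\{u,v\}}$ if $\gamma(x,y)=x$, and $[t,s]_{\{u,v\}}$ if $\gamma(x,y)=y$. This solution agrees with $t$ on the edge between $u$ and $v$, and with $s$ elsewhere. So values can be copied from $t$ to $s$ one edge at a time, and $\min$ is admissible.

Both cases contradict Lemma~\ref{lem:post}.
\end{proof}

\section{Applying cut-homotopies}\label{sect:apply}

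It remains to establish the following.

\begin{proposition}\label{prop:hard}
If $\bA$ is not easy, then there is a uniformly continuous clone homomorphism $\Pol(\bA)\to\sP$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Propositions~\ref{prop:easy} and~\ref{prop:hard}]
If $\bA$ is easy, then Proposition~\ref{prop:easy} gives all that is claimed. Otherwise item~(1) holds by Proposition~\ref{prop:hard}. Item~(2) then fails, since a clone homomorphism to $\sP$ sends endomorphisms to the identity, and no projection $p$ satisfies $p(x,y,z)=p(y,z,x)$ identically. The CSP is NP-hard by~\cite{BOP}, and it is in NP because a solution serves as a certificate.
\end{proof}

\subsection{The master proof of Proposition~\ref{prop:hard}}
For the rest of this section, $\bA$ is not easy. Lemma~\ref{lem:far} below provides a finite instance $\bY$ with solutions $t_1,t_2$ such that no homomorphism $\bY\to\bA$ with orientation $\pm t_1$ is within distance $12$ of one with orientation $\pm t_2$. Fix homomorphisms $a_1,a_2\colon\bY\to\bA$ with orientations $t_1,t_2$, and put $F:=a_1(Y)\cup a_2(Y)$.

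Say that an $n$-ary polymorphism $f$ \emph{follows $i$ within $\ell$} (on $\bY$) if, for all homomorphisms $b_1,\dots,b_n\colon\bY\to\bA$, the map $f(b_1,\dots,b_n)$ is within distance $\ell$ of a homomorphism with orientation $\pm(d\circ b_i)$. By Lemma~\ref{lem:follow} below, every polymorphism $f$ follows some coordinate $i(f)$ within $4$. We observe:
\begin{itemize}
\item[$(*)$] If $f$ and $g$ agree on $F^n$, $f$ follows $i$ within $8$, and $g$ follows $j$ within $4$, then $i=j$.
\end{itemize}
Otherwise, evaluate $f$ and $g$ with $a_1$ in position $i$ and $a_2$ in all other positions. Their common value is within distance $8$ of a homomorphism with orientation $\pm t_1$ and within distance $4$ of one with orientation $\pm t_2$, contrary to the choice of $\bY$.

Let $\xi(f)$ be the projection onto coordinate $i(f)$, of the same arity as $f$. By $(*)$, the map $\xi$ is well defined and uniformly continuous. It preserves projections, since the $i$th projection follows $i$ within $0$.

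Finally, let $h=f(g_1,\dots,g_n)$ be a composition of polymorphisms, and put $p:=i(g_{i(f)})$. Let $b=(b_1,\dots,b_q)$ be a tuple of homomorphisms $\bY\to\bA$, where $q$ is the arity of $h$. Each $g_j(b)$ is within distance $4$ of a homomorphism $c_j$ with orientation $\pm(d\circ b_{i(g_j)})$. By~\eqref{eq:lip}, $h(b)$ is within distance $4$ of $f(c_1,\dots,c_n)$. The latter is within distance $4$ of a homomorphism with orientation $\pm(d\circ c_{i(f)})$, that is, $\pm(d\circ b_p)$. So $h$ follows $p$ within $8$, and $(*)$ gives $i(h)=p$. Hence $\xi$ preserves composition. \qed

\subsection{Proofs of the two claims of the master proof}
Both claims come from applying Lemma~\ref{lem:ramsey} to a disjoint union of counterexamples.

\begin{lemma}\label{lem:follow}
On any finite instance $\bY$, every polymorphism $f$ follows some coordinate within $4$.
\end{lemma}
\begin{proof}
Let $n$ be the arity of $f$. Form a finite ordered instance $\bX$ with solutions $s_1,\dots,s_n$ as the disjoint union of
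\begin{itemize}
\item one counterexample to each $n$-ary Boolean operation that is not admissible, and
\item for each $n$-tuple of solutions of $\bY$, an arbitrarily ordered copy of $\bY$ carrying that tuple.
\end{itemize}
Lemma~\ref{lem:ramsey} with $C=\{\pm1\}$ gives an instance $\bW$ with $n$ solutions. By~\ref{S:real}, they are the orientations of homomorphisms $w_1,\dots,w_n\colon\bW\to\bA$. Let $\chi$ be the orientation of $f(w_1,\dots,w_n)$, and take $e$ and $\varphi$ as in Lemma~\ref{lem:ramsey}. Then $c_j:=w_j\circ e$ has orientation $s_j$, and $f(c_1,\dots,c_n)$ has orientation $\varphi(s_1,\dots,s_n)$. The latter is therefore a solution of $\bX$, so no part of $\bX$ is a counterexample to $\varphi$. Hence $\varphi$ is admissible, and $\varphi(x_1,\dots,x_n)=\pm x_i$ for some $i$ by Lemma~\ref{lem:post}.

Given homomorphisms $b_1,\dots,b_n\colon\bY\to\bA$, let $c_j'$ be the restriction of $c_j$ to the copy of $\bY$ carrying $(d\circ b_1,\dots,d\circ b_n)$. Then $c_j'$ and $b_j$ have the same orientation. By Lemma~\ref{lem:four} and~\eqref{eq:lip}, $f(b_1,\dots,b_n)$ is within distance $4$ of $f(c_1',\dots,c_n')$, whose orientation is $\pm(d\circ b_i)$.
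\end{proof}

\begin{lemma}\label{lem:far}
For every $\ell\geq1$ there is a finite instance $\bY$ with solutions $t_1,t_2$ such that no homomorphism $\bY\to\bA$ with orientation $\pm t_1$ is within distance $\ell$ of one with orientation $\pm t_2$.
\end{lemma}
\begin{proof}
Form a finite ordered instance $\bX$ with solutions $s_1,s_2$ as the disjoint union of one counterexample to each triple that is not a cut-homotopy. For $\varepsilon\in\{\pm1\}$, the triple of operations $(x,\varepsilon y,x)$ is not a cut-homotopy, by Lemma~\ref{lem:cut}. On its counterexample we have $s_1\neq\varepsilon s_2$, since otherwise $[s_1,s_2]_U=s_1$ would be a solution. Therefore $s_1\neq\pm s_2$ on $\bX$.

Let $\bY,t_1,t_2$ be given by Lemma~\ref{lem:ramsey} with $C=\{\pm1\}^{2\ell+1}$. Suppose that $c_0,\dots,c_\ell\colon\bY\to\bA$ are homomorphisms, consecutive ones being close, such that $c_0$ has orientation $\pm t_1$ and $c_\ell$ has orientation $\pm t_2$. Colour each $(u,v)\in E^\bY$ by the list of signs
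\[
d\big(c_p(u),c_p(v)\big)\quad(0\leq p\leq\ell),\qquad d\big(c_{p-1}(u),c_p(v)\big)\quad(1\leq p\leq\ell).
\]
All these pairs are edges, by closeness. We obtain an injective homomorphism $e\colon\bX\to\bY$ with $t_j\circ e=s_j$, and binary Boolean operations $\alpha_p$ and $\gamma_p$ which compute the signs of the first and second kind, respectively, from $s_1,s_2$ on the increasing edges of $\bX$.

Each $(\alpha_{p-1},\alpha_p,\gamma_p)$ is a cut-homotopy. Otherwise some part of $\bX$, with an initial segment $U$, is a counterexample to it. On this part, consider the map equal to $c_{p-1}\circ e$ on $U$ and to $c_p\circ e$ elsewhere. As $e$ is injective, this map is $e$ followed by a mixture of $c_{p-1}$ and $c_p$, so it is a homomorphism. Its orientation is $[s_1,s_2]_U$, which is thus a solution, a contradiction.

Lemma~\ref{lem:cut} now gives $\alpha_0=\pm\alpha_\ell$. So the orientations of $c_0\circ e$ and $c_\ell\circ e$ agree up to sign. But these are $\pm s_1$ and $\pm s_2$, contradicting $s_1\neq\pm s_2$.
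\end{proof}

\section{An example and a decidable tractability criterion}\label{sect:criterion}

The proof shows that the second case of Theorem~\ref{thm:main} holds exactly when $\bA$ is easy. By~\ref{S:local}, admissibility need only be tested on ordered instances with at most $k$ elements. So the case can be computed from $\cF$ and the lists of allowed tournaments, which recovers the decidability result of~\cite[Section~6]{FP}.

For a familiar example, let $\cF$ consist of the directed triangle. Every linear order gives an $\cF$-free orientation, so for $\HF$ the constants are admissible. For $(\HF,\to)$ they are not, as an arc can be prescribed in either direction. Write an orientation of the triangle $1<2<3$ as its values on $(1,2),(2,3),(1,3)$. The transitive orientations $(-1,1,-1)$, $(1,-1,-1)$, and $(1,1,1)$ have majority $(1,1,-1)$ and minority $(-1,-1,1)$, both of which are directed triangles. Hence $(\HF,\to)$ is not easy, and its CSP is NP-complete.

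\begin{thebibliography}{99}

\bibitem{AK}
L.~Agarwal and M.~Kompatscher.
$2^{\aleph_0}$ pairwise nonisomorphic maximal-closed subgroups of $\mathrm{Sym}(\mathbb N)$ via the classification of the reducts of the Henson digraphs.
\emph{J. Symb. Log.}, 83:395--415, 2018.

\bibitem{BFHP}
A.~Barsukov, R.~Feller, M.~Hadek, and D.~Perinti.
Cut-homotopies and the complexity of edge-coloring problems.
arXiv:2607.09631, 2026.

\bibitem{BKOPP}
L.~Barto, M.~Kompatscher, M.~Ol\v{s}\'ak, T.~Van Pham, and M.~Pinsker.
Equations in oligomorphic clones and the constraint satisfaction problem for $\omega$-categorical structures.
\emph{J. Math. Log.}, 19:1950010, 2019.

\bibitem{BOP}
L.~Barto, J.~Opr\v{s}al, and M.~Pinsker.
The wonderland of reflections.
\emph{Israel J. Math.}, 223:363--398, 2018.

\bibitem{BM}
Z.~Bitter and A.~Mottet.
Generalized completion problems with forbidden tournaments.
In \emph{MFCS 2024}, volume 306 of \emph{LIPIcs}, pages 28:1--28:17, 2024.

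\bibitem{BB}
M.~Bodirsky and B.~Bodor.
Canonical polymorphisms of Ramsey structures and the unique interpolation property.
In \emph{LICS 2021}, 2021.

\bibitem{BG}
M.~Bodirsky and S.~Guzm\'an-Pro.
Forbidden tournaments and the orientation completion problem.
\emph{SIAM J. Discrete Math.}, 39:170--205, 2025.

\bibitem{BPT}
M.~Bodirsky, M.~Pinsker, and T.~Tsankov.
Decidability of definability.
\emph{J. Symb. Log.}, 78:1036--1054, 2013.

\bibitem{Doc}
A.~Dochtermann.
Hom complexes and homotopy theory in the category of graphs.
\emph{European J. Combin.}, 30:490--509, 2009.

\bibitem{EHN}
D.~M. Evans, J.~Hubi\v{c}ka, and J.~Ne\v{s}et\v{r}il.
Ramsey properties and extending partial automorphisms for classes of finite structures.
\emph{Fund. Math.}, 253:121--153, 2021. arXiv:1705.02379.

\bibitem{FP}
R.~Feller and M.~Pinsker.
An algebraic proof of the dichotomy for graph orientation problems with forbidden tournaments.
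arXiv:2405.20263, 2024.

\bibitem{Hodges}
W.~Hodges.
\emph{Model Theory}.
Cambridge University Press, 1993.

\bibitem{MP}
A.~Mottet and M.~Pinsker.
Smooth approximations: an algebraic approach to CSPs over finitely bounded homogeneous structures.
\emph{J. ACM}, 71, 2024.

\bibitem{NR}
J.~Ne\v{s}et\v{r}il and V.~R\"odl.
Partitions of finite relational and set systems.
\emph{J. Combin. Theory Ser. A}, 22:289--312, 1977.

\bibitem{Post}
E.~L. Post.
\emph{The Two-Valued Iterative Systems of Mathematical Logic}.
Annals of Mathematics Studies 5. Princeton University Press, 1941.

\bibitem{Schaefer}
T.~J. Schaefer.
The complexity of satisfiability problems.
In \emph{STOC 1978}, pages 216--226, 1978.

\end{thebibliography}

\end{document}
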